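# The classification of biperfect bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical basis, the semicanonical basis and the Mirković–Vilonen basis obey the same short list of linear axioms, and the bases that obey them are called biperfect. For every symmetrizable Kac–Moody algebra, we determine all biperfect bases: they form an affine space, whose coordinates are read off the crystal $B(\infty)$. We then show that this space is a point precisely when each component of the Dynkin diagram has type $A_1$, $A_2$, $A_3$ or $B_2$, and that it is infinite dimensional otherwise. In each of the remaining indecomposable finite types, a positive proportion of the entries of the transition matrix can be chosen freely in suitable weights, and inclusion of MV polytopes does not constrain these entries.

Mathematics Subject Classification: 17B10 (Primary); 17B67, 05E10 (Secondary).
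Keywords: biperfect basis, crystal, MV polytope, tensor product multiplicity.

## 1 Introduction

Let $\mathfrak n_+$ be the positive part of a symmetrizable Kac–Moody algebra $\mathfrak g$. Many applications of the canonical basis of $U(\mathfrak n_+)$ use only its compatibility with the left and right ideals generated by powers of the Chevalley generators. Berenstein and Kazhdan [4] turned this property into the notion of a perfect basis, and Baumann, Kamnitzer and Knutson [3] call the two-sided version biperfect. The canonical basis [19], the semicanonical basis [20] and the basis defined by Mirković–Vilonen cycles are all biperfect; see [11] for a survey. Each of them comes from an elaborate construction, and it is natural to ask for all the solutions of the axioms, and for the cases in which there is only one.

Only partial answers were available. All biperfect bases have the same crystal [4]. Building on work of Berenstein and Zelevinsky [5], Baumann [2] proved uniqueness in types $A_1$, $A_2$ and $A_3$. He also showed that transition matrices are constant along certain moves in the crystal, hence triangular for an order that he called the string order, and he observed that this order is nontrivial in type $A_4$. In the other direction, the canonical and semicanonical bases differ in types $A_5$ and $D_4$ [8, 2].

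We solve both problems for every $\mathfrak g$. The conditions found by Baumann are also sufficient, so the biperfect bases form an affine space with explicit coordinates (Theorem 2.4). Qin [25] obtained a parametrization in the same spirit for the bases of a cluster algebra that are indexed by tropical points. For the group algebra of $S_n$ with $n\le8$, Pylyavskyy [24] classified the bases that satisfy a positivity axiom.

Most of the work lies in deciding when our affine space is a point. This happens exactly for products of $A_1$, $A_2$, $A_3$ and $B_2$ (Theorem 4.1 and Corollary 4.2). In all other cases, there are biperfect bases that differ from the canonical basis in a single vector. To find them, we translate the question into one about tensor product multiplicities. In infinite type, it is then answered by the Parthasarathy–Ranga Rao–Varadarajan components. In finite type, it amounts to finding an element of $B(\infty)$ whose numerical data lie in the interior of the tensor cone.

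The same method shows that inclusion of MV polytopes, which governs the passage from the canonical to the semicanonical basis ([2], Theorem 4.4), governs all biperfect bases only when there is just one of them.

Section 2 contains the parametrization. Section 3 gathers what we need on tensor products and Lusztig data. The uniqueness problem is settled in Section 4.

## 2 Biperfect bases

Throughout, $A=(a_{ij})_{i,j\in I}$ is a symmetrizable generalized Cartan matrix, with $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. We write $W$ for the Weyl group and $Q_+=\sum_i\mathbb N\alpha_i$. We fix fundamental weights $\omega_i$ and set $\rho=\sum_i\omega_i$. We work over $\mathbb Q$, though any field of characteristic zero would do.

### 2.1 The axioms

Let $\mathbf f=U(\mathfrak n_+)$, with Chevalley generators $\theta_i$. It is a $Q_+$-graded domain with finite dimensional weight spaces $\mathbf f_\beta$. Let $K=I\sqcup I^*$ consist of two copies of $I$. For $i\in I$, let $T_i$ and $T_{i^*}$ be the left and the right multiplication by $\theta_i$. For $k\in K$ and $p\in\mathbb N$, the operator $T_k^{(p)}=T_k^p/p!$ induces an isomorphism

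$$\mathbf f/T_k\mathbf f\longrightarrow T_k^p\mathbf f/T_k^{p+1}\mathbf f.\tag{1}$$

A basis $\mathbf B$ of $\mathbf f$ is *biperfect* if:

- it consists of weight vectors and contains $1$;
- each subspace $T_k^p\mathbf f$ is spanned by a part of $\mathbf B$;
- each map (1) sends the basis induced by $\mathbf B$ onto the basis induced by $\mathbf B$.

In [3], the name is given to the dual bases, which live in the graded dual $\mathbf f^*$. The canonical basis, specialized at $q=1$, is biperfect ([19], Chapter 14).

### 2.2 The crystal $B(\infty)$

Let $\mathbf B$ be biperfect. For $b\in\mathbf B$, let $\varepsilon_k(b)$ be the largest $p$ such that $b\in T_k^p\mathbf f$. The maps (1) yield bijections $\tilde f_k$ from $\{\varepsilon_k=p\}$ onto $\{\varepsilon_k=p+1\}$ such that

$$T_k^{(p)}b\equiv\tilde f_k^{\,p}b\pmod{T_k^{p+1}\mathbf f}\qquad\text{whenever }\varepsilon_k(b)=0.$$

If $b\ne1$, then $b\in\sum_{i\in I}T_i\mathbf f$, so $\varepsilon_i(b)>0$ for some $i\in I$.

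Let $\mathbf k=(k_1,k_2,\dots)$ be a sequence in $K$ in which each element of $I$ occurs infinitely often. Put $b_0=b$, and write successively $b_{l-1}=\tilde f_{k_l}^{\,n_l}b_l$ with $\varepsilon_{k_l}(b_l)=0$. Then $b_l=1$ for large $l$. The *string* $\Phi_{\mathbf k}(b)=(n_1,n_2,\dots)$ is thus finitely supported and determines $b$. We order such sequences lexicographically.

The next result is due to Berenstein and Kazhdan [4]. The proof is adapted from [2], Section 2.4.

**Proposition 2.1.** *Between two biperfect bases, there is a unique bijection that preserves the weight and the functions $\varepsilon_k$ and commutes with the operators $\tilde f_k$.*

*Proof.* Uniqueness holds because the $\tilde f_k$ generate a biperfect basis from $1$.

For a finitely supported sequence $\mathbf n$, set $\Theta(\mathbf n)=T_{k_1}^{(n_1)}T_{k_2}^{(n_2)}\cdots1$. We claim that the expansion of $\Theta(\mathbf n)$ on $\mathbf B$ involves only elements $b$ with $\Phi_{\mathbf k}(b)\ge\mathbf n$, and that the coefficient of $b$ is $1$ if $\Phi_{\mathbf k}(b)=\mathbf n$. Indeed, if $T_{k_2}^{(n_2)}\cdots1=\sum_by_b\,b$, then

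$$\Theta(\mathbf n)\equiv\sum_{\varepsilon_{k_1}(b)=0}y_b\,\tilde f_{k_1}^{\,n_1}b\pmod{T_{k_1}^{n_1+1}\mathbf f},$$

and the claim follows by induction on the position of the last nonzero entry of $\mathbf n$.

By triangularity, the span $F_{\mathbf n}$ of the $\Theta(\mathbf m)$ with $\mathbf m>\mathbf n$ is the span of the $b\in\mathbf B$ with $\Phi_{\mathbf k}(b)>\mathbf n$. Thus $\mathbf n$ is a string if and only if $\Theta(\mathbf n)\notin F_{\mathbf n}$, and the corresponding basis vector is then congruent to $\Theta(\mathbf n)$ modulo $F_{\mathbf n}$. Consequently two biperfect bases have the same strings, and matching equal strings makes their transition matrix unitriangular.

A finite unitriangular matrix has only one permutation along which all its entries are nonzero. The matching therefore does not depend on $\mathbf k$. Choosing $k_1=k$, we see that it preserves $\varepsilon_k$ and commutes with $\tilde f_k$. $\square$

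All biperfect bases are thus indexed by one set $B(\infty)$, equipped with maps $\operatorname{wt}:B(\infty)\to Q_+$, $\varepsilon_k$ and $\tilde f_k$. We denote the canonical basis by $(G(b))$ and its dual by $(G(b)^*)$.

### 2.3 Admissible classes

By a *pair*, we mean an element $(b,c)\in B(\infty)^2$ with $\operatorname{wt}b=\operatorname{wt}c$. Following [2], Section 2.5, we consider the equivalence relation on pairs generated by

$$(b,c)\sim(\tilde f_kb,\tilde f_kc)\qquad\text{whenever }\varepsilon_k(b)=\varepsilon_k(c).$$

The class of $(b,c)$ is written $[b,c]$. The diagonal is a single class.

A class is *admissible* if $\varepsilon_k(b)\le\varepsilon_k(c)$ for all its members $(b,c)$ and all $k\in K$. Thus $[b,c]$ is admissible exactly when $b\le c$ in the string order of [2]. We denote by $\mathscr A$ the set of admissible classes other than the diagonal.

A pair $(b,c)$ is *strict* if $\varepsilon_k(b)<\varepsilon_k(c)$ for all $k\in K$. No move starts or ends at a strict pair, so each strict pair is by itself an element of $\mathscr A$.

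**Lemma 2.2.** *If $[b,c]\in\mathscr A$, then $\Phi_{\mathbf k}(b)<\Phi_{\mathbf k}(c)$ for every $\mathbf k$.*

*Proof.* Let $l$ be the first position at which the two strings differ. Then $(b_{l-1},c_{l-1})\sim(b,c)$, whence $\varepsilon_{k_l}(b_{l-1})\le\varepsilon_{k_l}(c_{l-1})$. $\square$

### 2.4 The space of biperfect bases

Let $\mathscr E$ be the algebra of weight preserving linear maps $X:\mathbf f\to\mathbf f$ that stabilize all the subspaces $T_k^p\mathbf f$ and commute with all the isomorphisms (1).

**Lemma 2.3.** *Let $X$ be weight preserving, and write $XG(b)=\sum_cx_{b,c}\,G(c)$. Then $X\in\mathscr E$ if and only if the function $x$ is constant on each class and vanishes on the classes that are not admissible.*

*Proof.* The map $X$ stabilizes the subspaces $T_k^p\mathbf f$ for all $p$ if and only if $x_{b,c}=0$ whenever $\varepsilon_k(b)>\varepsilon_k(c)$. In that case, its matrix on $T_k^p\mathbf f/T_k^{p+1}\mathbf f$ consists of the $x_{b,c}$ with $\varepsilon_k(b)=\varepsilon_k(c)=p$. Commutation with the maps (1) then means that $x_{b,c}=x_{\tilde f_kb,\tilde f_kc}$ for all these pairs. $\square$

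For an arbitrary function $t:\mathscr A\to\mathbb Q$, set

$$G_t(b)=G(b)+\sum_{c\,:\,[b,c]\in\mathscr A}t([b,c])\,G(c).$$

**Theorem 2.4.** *The map $t\mapsto\{G_t(b)\mid b\in B(\infty)\}$ is a bijection from $\mathbb Q^{\mathscr A}$ onto the set of biperfect bases of $\mathbf f$.*

*Proof.* By Lemma 2.3, the maps $X_t:G(b)\mapsto G_t(b)$ are precisely the elements of $\mathscr E$ that fix $1$. By Lemma 2.2, each $X_t$ is unitriangular on every weight space. It therefore maps each $T_k^p\mathbf f$ onto itself, and it commutes with (1). Hence it carries the canonical basis to a biperfect basis, in which $G_t(b)$ is the vector indexed by $b$. In particular, this basis determines $t$.

Conversely, let $(G'(b))$ be a biperfect basis, indexed by means of Proposition 2.1. The map $G(b)\mapsto G'(b)$ belongs to $\mathscr E$ and fixes $1$, so it is one of the $X_t$. $\square$

**Corollary 2.5.**

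(i) *An affine combination of biperfect bases, taken vector by vector, is a biperfect basis.*

(ii) *The entry $(b,c)$ is nonzero in the transition matrix from some biperfect basis to the canonical basis if and only if $[b,c]$ is admissible.*

(iii) *The vector $G(c)^*$ belongs to the dual of every biperfect basis if and only if there is no $b$ with $[b,c]\in\mathscr A$.*

*Proof.* Assertions (i) and (ii) are immediate. The maps $X_t$ form a group, so the duals of the biperfect bases are the families $G(c)^*+\sum_bt([b,c])\,G(b)^*$. Together with Lemma 2.2, this gives (iii). $\square$

## 3 Tensor products and Lusztig data

### 3.1 Multiplicities

For $\lambda=\sum\lambda_i\omega_i$ and $\mu=\sum\mu_i\omega_i$ with coefficients in $\mathbb N$, and for $\beta\in Q_+$, let

$$B(\lambda,\mu,\beta)=\{b\in B(\infty)\mid\operatorname{wt}b=\beta,\ \varepsilon_i(b)\le\lambda_i\text{ and }\varepsilon_{i^*}(b)\le\mu_i\text{ for all }i\in I\}.$$

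This set is empty unless $\lambda+\mu-\beta$ is dominant. In that case, its cardinality is the multiplicity of $V(\lambda+\mu-\beta)$ in $V(\lambda)\otimes V(\mu)$. Both facts follow from the tensor product rule for crystals and from [13], Proposition 8.2. Let $\Sigma$ be the set of triples $(\lambda,\mu,\beta)$ for which $B(\lambda,\mu,\beta)\neq\varnothing$.

The graded dual $\mathbf f^*$ is a polynomial algebra, on which the transposes $D_k$ of the $T_k$ act as locally nilpotent derivations. For $\varphi\ne0$ in $\mathbf f^*$, let $\varepsilon_k(\varphi)$ be the largest $p$ such that $D_k^p\varphi\ne0$. This is the maximum of $\varepsilon_k(b)$ over the vectors $G(b)^*$ that occur in $\varphi$. The Leibniz rule gives

$$\varepsilon_k(\varphi\psi)=\varepsilon_k(\varphi)+\varepsilon_k(\psi).\tag{2}$$

In particular, $\Sigma$ is closed under addition.

We also use the PRV components. For $w\in W$, the irreducible module whose highest weight is the dominant conjugate of $\lambda+w\mu$ occurs in $V(\lambda)\otimes V(\mu)$; see [21, 17] for Kac–Moody algebras. In finite type, if $\lambda$ and $\mu$ are regular, the multiplicity of $V(\nu)$ is at least the number of $w$ such that $\lambda+w\mu\in W\nu$ [16].

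### 3.2 Lusztig data and MV polytopes

In the rest of Section 3, the matrix $A$ is of finite type. We refer to [19, 6] for Lusztig data and to [1, 10] for MV polytopes.

A reduced word for the longest element $w_0$ enumerates the positive roots as $\gamma_1,\dots,\gamma_\ell$. It provides a bijection $b\mapsto(n_1,\dots,n_\ell)$ from $B(\infty)$ onto $\mathbb N^\ell$, the Lusztig datum, with $\operatorname{wt}b=\sum n_s\gamma_s$. We have $\varepsilon_i(b)=n_1$ if $\gamma_1=\alpha_i$, and $\varepsilon_{i^*}(b)=n_\ell$ if $\gamma_\ell=\alpha_i$. A change of reduced word acts on Lusztig data by a continuous, positively homogeneous, piecewise linear map.

The MV polytope $\mathrm{Pol}(b)$ is the convex hull of the partial sums $\sum_{s\le l}n_s\gamma_s$, taken over all reduced words. It determines $b$. For any linear form $\phi$ on the span of the roots, there are a reduced word and an index $l$ such that $\phi(\gamma_s)\ge0$ for $s\le l$ and $\phi(\gamma_s)\le0$ for $s>l$. For any such choice, the maximum of $\phi$ on $\mathrm{Pol}(b)$ is

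$$M_\phi(b)=\sum_{s\le l}n_s\,\phi(\gamma_s).\tag{3}$$

We fix one reduced word and identify $B(\infty)$ with $\mathbb N^\ell$. The functions $\varepsilon_k$ and $M_\phi$ then extend to continuous, positively homogeneous functions on $\mathbb R_{\ge0}^\ell$.

The dual PBW basis consists of the monomials in $\ell$ generators of $\mathbf f^*$, and the dual canonical basis is unitriangular with respect to it for the lexicographic order. Hence $G(b+c)^*$ occurs in $G(b)^*G(c)^*$. By (2), each $\varepsilon_k$ is subadditive, and is therefore a convex function on $\mathbb R_{\ge0}^\ell$.

The set $B(\rho,\rho,2\rho)$ has a single element $z$. Dominance forces $\varepsilon_k(z)=1$ for all $k$. The function $G(z)^*$ is the matrix coefficient between the highest and the lowest vectors of $V(\rho)$. By a theorem of Caldero [7] and Kimura ([15], Section 6), its product with any vector of the dual canonical basis is again in that basis. Thus $G(b)^*G(z)^*=G(b+z)^*$, and the element $b+z$ does not depend on the reduced word. Equations (2) and (3) give

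$$\varepsilon_k(b+z)=\varepsilon_k(b)+1,\qquad M_\phi(b+z)=M_\phi(b)+M_\phi(z).\tag{4}$$

### 3.3 Interior elements

Let $\Gamma\subseteq\mathbb R^{3|I|}$ be the convex cone generated by $\Sigma$. Each rational point of $\Gamma$ has a positive multiple in $\Sigma$. To $c\in B(\infty)$ we attach the point

$$\tau(c)=\Bigl(\sum_i\varepsilon_i(c)\,\omega_i,\ \sum_i\varepsilon_{i^*}(c)\,\omega_i,\ \operatorname{wt}c\Bigr)\in\Sigma.$$

We say that $c$ is *interior* if $\tau(c)$ lies in the interior of $\Gamma$. A *witness* is a strict pair $(b,c)$ such that $\mathrm{Pol}(b)\not\subseteq\mathrm{Pol}(c)$, that is, such that $M_\phi(b)>M_\phi(c)$ for some $\phi$.

**Lemma 3.1.**

(i) *If $(b,c)$ is a strict pair, then $c$ is interior.*

(ii) *Let $(b,c)$ be a pair such that $c$ is interior, $\varepsilon_k(b)\le\varepsilon_k(c)$ for all $k$, and $\mathrm{Pol}(b)\not\subseteq\mathrm{Pol}(c)$. Then a witness exists.*

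*Proof.* (i) The triples $(\omega_i,0,0)$, $(0,\omega_i,0)$ and $(\omega_i,\omega_i,\alpha_i)$ belong to $\Sigma$ and form a basis of $\mathbb R^{3|I|}$. Since $\varepsilon_i(c)>0$ for all $i$, every simple root occurs in $\operatorname{wt}c$. For small $s>0$, the vector $\tau(c)-(1-s)\tau(b)$ therefore has positive coordinates in this basis. It lies in the interior of $\Gamma$, and so does $\tau(c)$.

(ii) For a small rational $\eta>0$, the point $\tau(c)-\eta(\rho,\rho,0)$ belongs to $\Gamma$, so a multiple of it belongs to $\Sigma$. This gives $b'\in\mathbb Q_{\ge0}^\ell$ of weight $\operatorname{wt}c$ with $\varepsilon_k(b')<\varepsilon_k(c)$ for all $k$.

Put $b''=(1-s)b+sb'$ with $s>0$ rational and small. By convexity, $\varepsilon_k(b'')<\varepsilon_k(c)$ for all $k$. By continuity, an inequality $M_\phi(b)>M_\phi(c)$ persists for $b''$. Then $(nb'',nc)$ is a witness as soon as $nb''$ is integral. $\square$

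## 4 The uniqueness problem

### 4.1 Statement of the results

**Theorem 4.1.** *Assume that $A$ is indecomposable.*

(i) *If $A$ has type $A_1$, $A_2$, $A_3$ or $B_2$, then $\mathscr A$ is empty.*

(ii) *If $A$ is not of finite type, then there are infinitely many strict pairs.*

(iii) *If $A$ is of a finite type not listed in (i), then there are $\beta\in Q_+\setminus\{0\}$ and $\kappa>0$ such that, for all large $n$, there are at least $\kappa\,(\dim\mathbf f_{n\beta})^2$ witnesses of weight $n\beta$.*

**Corollary 4.2.** *The algebra $\mathbf f$ has a unique biperfect basis if and only if each component of the Dynkin diagram has type $A_1$, $A_2$, $A_3$ or $B_2$. Otherwise, its biperfect bases form an infinite dimensional affine space.*

*Proof.* If $A$ is a direct sum, then $B(\infty)$ is the product of the crystals of the summands. Each class is a product of classes, and it is admissible if and only if all its factors are. It remains to apply Theorems 2.4 and 4.1. $\square$

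*Remark 4.3.* Given a strict pair $(b,c)$, one can replace $G(c)^*$ by $G(c)^*+G(b)^*$ in the dual canonical basis, keep all the other vectors, and still have the dual of a biperfect basis. In finite type, the new basis is not stable under multiplication by $G(z)^*$. If $(b,c)$ is a witness, the transition matrix is not triangular for the inclusion of MV polytopes.

Theorem 4.1 is proved in Sections 4.2–4.6.

### 4.2 Proof of Theorem 4.1 (i)

Suppose that $\mathscr A\ne\varnothing$. In one of its classes, choose a pair $(b,c)$ whose weight has minimal height. An equality $\varepsilon_k(b)=\varepsilon_k(c)>0$ would allow us to lower the weight. So for each $k\in K$,

$$\text{either}\quad\varepsilon_k(b)<\varepsilon_k(c),\qquad\text{or}\quad\varepsilon_k(b)=\varepsilon_k(c)=0.\tag{5}$$

In each case below, $\varepsilon_k$ is a maximum of linear forms $L$. The difference $\varepsilon_k(c)-\varepsilon_k(b)$ is then at most the largest of the increments $L(c)-L(b)$.

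*Type $A$.* This case is known ([2], Examples 2.7 (i)); we include a short verification. In type $A_r$, write $[\![p,q]\!]=\alpha_p+\dots+\alpha_q$. Order these roots by decreasing $q$, then by decreasing $p$. This order comes from a reduced word. If $(m_{pq})$ denotes the Lusztig datum, then by [26]

$$\varepsilon_i=\max_{i\le l\le r}\Bigl(\sum_{q\ge l}m_{iq}-\sum_{q>l}m_{i+1,q}\Bigr),\qquad
\varepsilon_{i^*}=\max_{1\le l\le i}\Bigl(\sum_{p\le l}m_{pi}-\sum_{p<l}m_{p,i-1}\Bigr).\tag{6}$$

We show that (5) forces $b=c$ when $r=3$, which also covers $r\le2$. Let $u$, $v$ and $w$ be the increments of $m_{12}$, $m_{23}$ and $m_{13}$ from $b$ to $c$. Those of $m_{11}$, $m_{22}$ and $m_{33}$ are then $-u-w$, $-u-v-w$ and $-v-w$. The symmetry $[\![p,q]\!]\mapsto[\![4-q,4-p]\!]$ permutes the six functions (6), so we may assume that $u\le v$.

Since $\varepsilon_3=m_{33}$, we have $v+w\le0$. Next, $\varepsilon_{2^*}=\max(m_{12},\,m_{12}+m_{22}-m_{11})$, and these two forms have increments $u$ and $u-v\le0$. By (5), either $u>0$, or $m_{12}$ vanishes at both $b$ and $c$. Hence $0\le u\le v\le-w$.

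The three forms that define $\varepsilon_1$ have increments $w$, $w+u-v$ and $w+u$, none of which is positive. By (5), $\varepsilon_1$ vanishes at $b$ and $c$, and so does $m_{13}$. Thus $w=0$, whence $u=v=0$ and $b=c$.

*Type $B_2$.* Take $a_{12}=-1$ and $a_{21}=-2$. Let $(x_1,x_2,x_3,x_4)$ be the string in direction $(1^*,2^*,1^*,2^*)$, which determines an element of $B(\infty)$. Then $\varepsilon_{1^*}=x_1$, and

$$\begin{aligned}
\varepsilon_1&=\max(x_1-x_2+2x_3-x_4,\ x_3-x_4),\\
\varepsilon_2&=\max(x_2-2x_3+2x_4,\ x_4),\\
\varepsilon_{2^*}&=\max(x_2-2x_1,\ 2x_3-x_2,\ x_4).
\end{aligned}$$

The first two formulas come from Kashiwara's embedding [12, 22]. The third is the first component of the change of string parametrization ([18], Section 2).

From $b$ to $c$, the string increases by a vector $(u,v,-u,-v)$, which is lexicographically positive by Lemma 2.2. The inequalities $\varepsilon_k(b)\le\varepsilon_k(c)$ for $k=1,2,2^*$ give

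$$\max(-u,\,v-u)\ge0,\qquad\max(2u-v,\,-v)\ge0,\qquad\max(v-2u,\,-2u-v,\,-v)\ge0.$$

If $u=0$, then $v>0$, which violates the second inequality. So $u>0$, and the three inequalities yield in turn $v\ge u$, $v\le2u$ and $v\ge2u$. With $v=2u$, the function $\varepsilon_2$ cannot increase, so $\varepsilon_2(b)=0$ by (5). Then $x_4(b)=0$ and $x_4(c)=-v<0$, a contradiction.

### 4.3 Proof of Theorem 4.1 (ii)

Let $r=|I|$. We first construct elements at which all the $\varepsilon_k$ exceed $r$, and then elements of the same weights at which none does.

Each $\operatorname{ad}\theta_i$ is locally nilpotent on $\mathbf f$. For any $y\in\mathbf f$, we thus have $y\,\theta_i^m\in\theta_i^{r+1}\mathbf f$ when $m$ is large. Applying this to each $i$ in turn, we get a monomial $x$ that lies in all the right ideals $\theta_i^{r+1}\mathbf f$. The reversed monomial $x'$ lies in all the left ideals $\mathbf f\theta_i^{r+1}$.

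Hence $x\,\mathbf f\,x'$ is contained in $\bigcap_kT_k^{r+1}\mathbf f$, and this intersection is spanned by a part of the canonical basis. Let $\beta_0$ be the weight of $xx'$. As $\mathbf f$ is a domain, each $\beta\in\beta_0+Q_+$ is the weight of an element $c$ with

$$\varepsilon_k(c)>r\quad\text{for all }k\in K.\tag{7}$$

**Lemma 4.4.** *Let $j\in I$. Among the $\beta$ such that $(\rho,\rho,\beta)\in\Sigma$, the coefficient of $\alpha_j$ is unbounded.*

*Proof.* Suppose that it is bounded by $C$. Let $W'$ be the parabolic subgroup attached to $I\setminus\{j\}$, and let $F$ be the finite set of elements of $W$ of length at most $C$.

Any $v\in W$ can be written $v'v''$, with $v'\in W'$ and $v''$ minimal in $W'v$. The coefficient of $\alpha_j$ is the same in $\rho-v\rho$ and in $\rho-v''\rho$. The latter is a sum of as many positive roots as the length of $v''$, and each of them involves $\alpha_j$. So if this coefficient is at most $C$, then $v\in W'F$.

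Let $w\in W$, and choose $u\in W$ such that $u(\rho+w\rho)$ is dominant. The corresponding PRV component shows that $(\rho,\rho,\beta)\in\Sigma$ for

$$\beta=(\rho-u\rho)+(\rho-uw\rho).$$

Both summands are in $Q_+$, so $u$ and $uw$ belong to $W'F$. Therefore $W=F^{-1}W'F$, which is a finite union of cosets of conjugates of $W'$. When a group is covered by finitely many cosets of subgroups, one of these subgroups has finite index [23]. So $W'$ has finite index, and the orbit $W\omega_j$ is finite.

A lowest element of this orbit is antidominant. Writing it as $\omega_j-\gamma$ with $\gamma\in Q_+$, we get $\langle\alpha_i^\vee,\gamma\rangle\ge\delta_{ij}$ for all $i$. By [9], Theorem 4.3, this is impossible for an indecomposable matrix of affine or indefinite type. $\square$

Add $r$ triples supplied by the lemma, one for each $j$. We obtain triples $(r\rho,r\rho,\beta)\in\Sigma$ in which all the coefficients of $\beta$ are as large as we wish. In particular, infinitely many of these $\beta$ lie in $\beta_0+Q_+$. For each of them, an element $b\in B(r\rho,r\rho,\beta)$ and an element $c$ as in (7) form a strict pair.

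### 4.4 Adding a vertex

A strict pair for a subdiagram is no longer strict in a larger diagram, because the new functions $\varepsilon_k$ vanish on it. The element $z$ and the cone $\Gamma$ allow us to repair this.

**Proposition 4.5.** *Assume that $A$ is indecomposable of finite type, with $|I|\ge3$. Let $J=I\setminus\{m\}$. If the diagram $J$ has a witness, then so does the diagram $I$.*

*Proof.* Let $(b,c)$ be a witness for $J$. We view $b$ and $c$ in the crystal of $I$, where $\varepsilon_m$ and $\varepsilon_{m^*}$ vanish on them. Their MV polytopes do not change, as one sees by applying (3) with reduced words that begin with a reduced word for the longest element of $J$.

By (4), the pair $(b+z,c+z)$ satisfies all the hypotheses of Lemma 3.1 (ii), provided that $c+z$ is interior. Let $L$ be a linear form that is nonnegative on $\Gamma$ and vanishes at $\tau(c+z)=\tau(c)+\tau(z)$. We must show that $L=0$.

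The form $L$ vanishes at $\tau(c)$ and at $\tau(z)$. The cone $\Gamma$ contains the analogous cone $\Gamma_J$, and $\tau(c)$ is in the relative interior of $\Gamma_J$ by Lemma 3.1 (i). So $L$ vanishes on the span of $\Gamma_J$, and

$$L(\lambda,\mu,\beta)=x\lambda_m+y\mu_m+h\beta_m,$$

where $\beta_m$ is the coefficient of $\alpha_m$ in $\beta$. Evaluation at $(\omega_m,0,0)$ and at $(0,\omega_m,0)$ gives $x,y\ge0$.

Write $-w_0\omega_i=\omega_{i'}$. Then

$$\tau(z)=(\rho,\rho,2\rho)=\sum_{i\in I}(\omega_i,\ \omega_{i'},\ \omega_i+\omega_{i'}).$$

Each summand is in $\Sigma$, since $V(\omega_i)\otimes V(\omega_{i'})$ contains the trivial module. Hence $L$ vanishes on each summand. Choose $i\notin\{m,m'\}$. The coefficient of $\alpha_m$ in $\omega_i+\omega_{i'}$ is positive, because $A$ is indecomposable, and so $h=0$. Finally $L(\tau(z))=0$ gives $x+y=0$, whence $L=0$. $\square$

### 4.5 Five small diagrams

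**Proposition 4.6.** *Witnesses exist in types $A_4$, $G_2$, $B_3$, $C_3$ and $D_4$.*

*Proof. Type $A_4$.* A strict pair of weight $4\alpha_1+8\alpha_2+8\alpha_3+4\alpha_4$ was found in [2], Examples 2.7 (ii). In this weight, and with the notation of Section 4.2, consider the Lusztig data whose nonzero entries are

$$b:\ m_{13}=m_{24}=4;\qquad c:\ m_{11}=m_{44}=2,\quad m_{12}=m_{34}=m_{14}=1,\quad m_{23}=6.$$

The formulas (6) give the following values.

| | $(\varepsilon_1,\dots,\varepsilon_4)$ | $(\varepsilon_{1^*},\dots,\varepsilon_{4^*})$ |
|---|---|---|
| $b$ | $(0,4,0,0)$ | $(0,0,4,0)$ |
| $c$ | $(1,5,1,2)$ | $(2,1,5,1)$ |

So $(b,c)$ is strict. Let $\phi$ be the coefficient of $\alpha_4$ minus the coefficient of $\alpha_1$. It equals $1$ on the first three roots $[\![4,4]\!]$, $[\![3,4]\!]$, $[\![2,4]\!]$ and is nonpositive on the others. By (3), $M_\phi=m_{44}+m_{34}+m_{24}$. Thus $M_\phi(b)=4$ and $M_\phi(c)=3$, and $(b,c)$ is a witness.

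*Type $G_2$.* Each of the two rotations $w\in W$ of order $3$ satisfies $\rho+w\rho=-w^2\rho\in W\rho$. So $V(\rho)$ occurs at least twice in $V(\rho)\otimes V(\rho)$, and $B(\rho,\rho,\rho)$ contains two distinct elements $c_1$ and $c_2$.

Suppose that some $\varepsilon_k$ vanishes at one of them. Then $B(\omega_j,\rho,\rho)$ or $B(\rho,\omega_j,\rho)$ is nonempty for some $j$. All representations being self-dual, $V(\rho)$ then occurs in $V(\omega_j)\otimes V(\omega_j)$. But $V(\rho)$ has dimension $64$, while these tensor squares decompose as

$$\mathbf7\otimes\mathbf7=\mathbf1\oplus\mathbf7\oplus\mathbf{14}\oplus\mathbf{27},\qquad
\mathbf{14}\otimes\mathbf{14}=\mathbf1\oplus\mathbf{14}\oplus\mathbf{27}\oplus\mathbf{77}\oplus\mathbf{77}'.$$

Hence $\tau(c_1)=\tau(c_2)=(\rho,\rho,\rho)$. The elements $d_0=z$, $d_1=2c_1$ and $d_2=2c_2$ therefore have the following properties:

$$d_1\ne d_2,\qquad\tau(d_1)=\tau(d_2),\qquad(d_0,d_1)\text{ is a strict pair}.\tag{8}$$

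In any finite type, (8) produces a witness. Indeed, $d_1$ and $d_2$ are interior by Lemma 3.1 (i). Their MV polytopes are distinct, so one of them is not contained in the other, and Lemma 3.1 (ii) applies.

*Types $B_3$, $C_3$ and $D_4$.* We transport (8) by Kashiwara's similarity theorem ([14], Section 5), which reads as follows. Let $A'=(a'_{pq})$ be a second Cartan matrix, indexed by $I'$. Let $\xi:I'\to I$ be a surjection whose fibers contain no adjacent vertices. Let $(e_p)$ be positive integers such that

$$\sum_{q\in\xi^{-1}(j)}a'_{pq}\,e_q=e_p\,a_{\xi(p),j}\qquad(p\in I',\ j\in I).\tag{9}$$

Then there is an injection $S$ from the crystal $B(\infty)$ of $A$ into that of $A'$, with $S(1)=1$ and

$$S(\tilde f_ib)=\prod_{p\in\xi^{-1}(i)}\tilde f_p^{\,e_p}\,S(b),\qquad\varepsilon_p(S(b))=e_p\,\varepsilon_{\xi(p)}(b).$$

We also have $\varepsilon_{p^*}(S(b))=e_p\,\varepsilon_{\xi(p)^*}(b)$. To see this, recall from [12] that if $b=\tilde f_i^{\,n}b'$ with $\varepsilon_i(b')=0$, then

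$$\varepsilon_{i^*}(b)=\max\bigl(\varepsilon_{i^*}(b'),\ \langle\alpha_i^\vee,\operatorname{wt}b\rangle-n\bigr),\qquad\varepsilon_{j^*}(b)=\varepsilon_{j^*}(b')\quad(j\ne i).$$

By (9), $\langle\alpha_p^\vee,\operatorname{wt}S(b)\rangle=e_p\langle\alpha_{\xi(p)}^\vee,\operatorname{wt}b\rangle$, and the operators $\tilde f_p$ in one fiber commute. The equality thus follows by induction on the weight. Consequently $S$ preserves the properties (8).

Now let $A$ be of type $G_2$, with $a_{12}=-3$ and $a_{21}=-1$. Let $A'$ be of type $B_3$, $C_3$ or $D_4$, with middle vertex $o$. Put $\xi(o)=1$ and $e_o=1$. For $p\ne o$, put $\xi(p)=2$ and $e_p=-a'_{po}$. Condition (9) reduces to $\sum_{p\ne o}a'_{op}a'_{po}=3$, which holds in all three types. $\square$

### 4.6 Proof of Theorem 4.1 (iii)

A connected Dynkin diagram of finite type other than $A_1$, $A_2$, $A_3$ and $B_2$ contains one of the five diagrams of Proposition 4.6. It can be reached from that subdiagram by adding one vertex at a time while staying connected. By Proposition 4.5, it has a witness $(b,c)$. Let $\beta$ be its weight.

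Let $\Pi$ be the polytope of points of $\mathbb R_{\ge0}^\ell$ of weight $\beta$. Every simple root occurs in $\beta$, so $\Pi$ has dimension $d=\ell-|I|$. The inequalities $\varepsilon_k(b)<\varepsilon_k(c)$ and $M_\phi(b)>M_\phi(c)$ remain valid when $b$ and $c$ move in small neighborhoods $U$ and $V$ in $\Pi$.

By homogeneity, an integral point of $nU$ and an integral point of $nV$ always form a witness. For large $n$, each of $nU$ and $nV$ contains at least a fixed positive multiple of $n^d$ integral points. On the other hand, $\dim\mathbf f_{n\beta}$ is the number of integral points of $n\Pi$, which is $O(n^d)$. This proves (iii), and completes the proof of Theorem 4.1.

## References

[1] J. E. Anderson, *A polytope calculus for semisimple groups*, Duke Math. J. **116** (2003), 567–588.

[2] P. Baumann, *The canonical basis and the quantum Frobenius morphism*, arXiv:1201.0303.

[3] P. Baumann, J. Kamnitzer, A. Knutson, *The Mirković–Vilonen basis and Duistermaat–Heckman measures*, Acta Math. **227** (2021), 1–101.

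[4] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases*, Contemp. Math. **433** (2007), 13–88.

[5] A. Berenstein, A. Zelevinsky, *String bases for quantum groups of type $A_r$*, Adv. Soviet Math. **16**, Part 1 (1993), 51–89.

[6] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. **143** (2001), 77–128.

[7] P. Caldero, *Adapted algebras for the Berenstein–Zelevinsky conjecture*, Transform. Groups **8** (2003), 37–50.

[8] C. Geiss, B. Leclerc, J. Schröer, *Semicanonical bases and preprojective algebras*, Ann. Sci. École Norm. Sup. **38** (2005), 193–253.

[9] V. G. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[10] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. **171** (2010), 245–294.

[11] J. Kamnitzer, *Perfect bases in representation theory: three mountains and their springs*, Proceedings of the International Congress of Mathematicians, 2022.

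[12] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. **71** (1993), 839–858.

[13] M. Kashiwara, *On crystal bases*, CMS Conf. Proc. **16** (1995), 155–197.

[14] M. Kashiwara, *Similarity of crystal bases*, Contemp. Math. **194** (1996), 177–186.

[15] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. **52** (2012), 277–331.

[16] S. Kumar, *A refinement of the PRV conjecture*, Invent. Math. **97** (1989), 305–311.

[17] P. Littelmann, *A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras*, Invent. Math. **116** (1994), 329–346.

[18] P. Littelmann, *Cones, crystals, and patterns*, Transform. Groups **3** (1998), 145–179.

[19] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[20] G. Lusztig, *Semicanonical bases arising from enveloping algebras*, Adv. Math. **151** (2000), 129–139.

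[21] O. Mathieu, *Construction d'un groupe de Kac–Moody et applications*, Compositio Math. **69** (1989), 37–60.

[22] T. Nakashima, A. Zelevinsky, *Polyhedral realizations of crystal bases for quantized Kac–Moody algebras*, Adv. Math. **131** (1997), 253–278.

[23] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. **29** (1954), 236–248.

[24] P. Pylyavskyy, *Positive bases of the symmetric group algebra*, arXiv:2612.09181.

[25] F. Qin, *Bases for upper cluster algebras and tropical points*, J. Eur. Math. Soc. **26** (2024), 1255–1312.

[26] M. Reineke, *On the coloured graph structure of Lusztig's canonical basis*, Math. Ann. **307** (1997), 705–723.
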